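\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prob}{Problem}
\newtheorem{Subprob}{Subproblem}[Prob]
\theoremstyle{remark}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}

\title{Geodesic rigidity of generic metrics in the $C^0$-topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension $n\ge2$, the geodesically rigid metrics of Riemannian or Lorentz signature contain a set which is open in the $C^0$-topology and dense in the $C^\infty$-topology. Earlier results gave openness in the $C^2$-topology. The main step is that the dimension of the space of Killing tensors of a given rank is upper semicontinuous under uniform convergence of such metrics. We also show that on a closed manifold the set of all geodesically rigid Riemannian metrics is $C^0$-open. In the remaining signatures we obtain these results in the H\"older topology $C^r$, for every $r>\frac12$.
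\end{abstract}

\section{Introduction}

Throughout the paper, $M$ is a connected manifold of dimension $n\ge2$, and all metrics are $C^\infty$-smooth and nondegenerate. Two metrics on $M$ are \emph{geodesically equivalent} if their geodesics are the same unparameterized curves. A metric is \emph{geodesically rigid} if its constant multiples are the only metrics geodesically equivalent to it.

Nonrigid metrics have been studied since Beltrami and Levi-Civita, and their local form near a generic point is now known in every signature \cite{BM}. The interest of rigidity for general relativity is explained by Matveev in \cite{Matveev}: observation of distant freely falling bodies gives their world lines but not their proper time, so it can determine the metric up to scale only if the metric is rigid. He proved that, locally and in dimension four, the rigid metrics contain an open and dense set in the $C^2$-topology. He also indicated that the same holds for $n>4$, and that it holds with $C^3$ for $n=3$ and with $C^8$ for $n=2$.

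The strongest result known to us is that of Kruglikov and Matveev \cite{KM}. Recall that a symmetric $(0,q)$-tensor field $F$ is a \emph{Killing tensor} if $F(\dot\gamma,\dots,\dot\gamma)$ is constant along every geodesic $\gamma$. We denote the space of these tensors by $\K_q(g)$. A metric with $\K_2(g)=\R g$ is rigid. It is shown in \cite{KM} that, in every dimension and signature, the metrics without nontrivial Killing tensors of rank $q$ contain a set which is $C^2$-open and is dense in every $C^m$-topology.

Both results require the perturbed metric to have almost the same curvature as the original one. A gravitational wave of small amplitude and high frequency need not meet this requirement. It is therefore natural to ask what happens if no derivatives are controlled. The question has two parts.

\begin{Prob}\label{P1}
What survives when metrics converge without their derivatives?
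\end{Prob}

The metrics geodesically equivalent to $g$ correspond to the nondegenerate solutions of a linear system of PDE, which we recall in Section \ref{facts}. The dimension $D(g)\ge1$ of its space of solutions is the \emph{degree of mobility}. We shall consider both Killing tensors and this system.

\begin{Subprob}
Is $\dim\K_q(g)$ an upper semicontinuous function of $g$?
\end{Subprob}

\begin{Subprob}
Is $D(g)$ an upper semicontinuous function of $g$?
\end{Subprob}

We write $g_k\to g$ \emph{in $C^0$} if the components converge uniformly on every closed coordinate ball. We write $g_k\to g$ \emph{in $C^r$}, $0<r<1$, if they converge there in the H\"older norm with exponent $r$.

\begin{Th}\label{semi}
Let $g_k$ and $g$ be metrics on $M$, and let $q\ge1$.
\begin{enumerate}
\item[(a)] If $g$ has Riemannian or Lorentz signature and $g_k\to g$ in $C^0$, then
$$\limsup_{k\to\infty}\dim\K_q(g_k)\le\dim\K_q(g).$$
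\item[(b)] If $M$ is closed, $g$ is Riemannian and $g_k\to g$ in $C^0$, then
$$\limsup_{k\to\infty}D(g_k)\le D(g).$$
\item[(c)] If $g_k\to g$ in $C^r$ for some $r>\frac12$, then both inequalities hold for every $M$ and every signature.
\end{enumerate}
\end{Th}

The coefficients of the equations in question are the Christoffel symbols. Under our assumptions these need not converge, or even stay bounded, and the Killing tensors of $g_k$ may blow up (Example \ref{spiral}). For comparison, semicontinuity of the restricted Riemannian holonomy group, which governs the related question about parallel tensors, was proved by M\"uller \cite{Muller} in the $C^2$-topology and by G\"otzfried \cite{Gotzfried} in the $C^1$-topology.

\begin{Prob}\label{P2}
In which topology is almost every metric geodesically rigid?
\end{Prob}

Our main result is the following.

\begin{Th}\label{main}
Let $g$ be a metric of Riemannian or Lorentz signature on $M$, and let $U\subset M$ be open and nonempty. There is a metric $\hat g$, arbitrarily close to $g$ in the $C^\infty$-topology and equal to $g$ outside a compact subset of $U$, with the following property. For some closed coordinate ball $B\subset U$ and some $\varepsilon>0$, every metric $g'$ on $M$ such that
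$$\|g'-\hat g\|_{C^0(B)}<\varepsilon$$
is geodesically rigid.

In all other signatures the same holds with $C^0(B)$ replaced by $C^r(B)$, for any prescribed $r>\frac12$.
\end{Th}

In the Riemannian and Lorentz signatures, and in particular for space-times and for all metrics in dimensions $2$ and $3$, both topologies are thus at the ends of the scale $C^0,C^1,\dots,C^\infty$. The $C^\infty$-small perturbation is taken from \cite{KM}; what is new is the openness. On closed manifolds we can say more.

\begin{Cor}\label{closed}
Let $M$ be closed. The set of all geodesically rigid Riemannian metrics on $M$ is $C^0$-open and $C^\infty$-dense in the space of Riemannian metrics. In any signature, the set of all geodesically rigid metrics is $C^r$-open for every $r>\frac12$, and $C^\infty$-dense.
\end{Cor}

Two questions are not settled here. We do not know whether Theorem \ref{main} holds with the $C^0$-norm when the metric has at least two positive and two negative directions. We also do not know whether Theorem \ref{semi}(b) extends to Lorentz metrics or to noncompact manifolds.

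Let us describe the idea of the proof of Theorem \ref{semi}(a). Following \cite{KM}, we recover a Killing tensor at a point from its values at finitely many other points, using the geodesics that join them. In \cite{KM} the $C^2$-topology ensures that these geodesics depend continuously on the metric. This fails in the $C^0$-topology. We show, however, that for \emph{almost every} pair of points the end velocities of the shortest (or longest) geodesics converge along a subsequence, and that this is enough.

\section{Problem \ref{P1}: What survives when metrics converge without their derivatives?}

\subsection{Standard facts.}\label{facts}

Let $\A(g)$ be the space of $g$-selfadjoint $(1,1)$-tensor fields $L$ satisfying Sinjukov's equation
\begin{equation}\label{sin}
\nabla_cL_{ab}=\lambda_ag_{bc}+\lambda_bg_{ac},\qquad \lambda=\tfrac12\,d\tr L .
\end{equation}
Indices are raised and lowered by $g$. By definition, $D(g)=\dim\A(g)$. We use the following facts.

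\begin{enumerate}
\item[(F1)] The formula $\bar g=|\det L|^{-1}g(L^{-1}\cdot,\cdot)$ is a bijection between the everywhere invertible $L\in\A(g)$ and the metrics $\bar g$ geodesically equivalent to $g$; see \cite{Sinjukov,EM}. Constant multiples of $\Id$ give the constant multiples of $g$. Hence $D(g)=1$ implies rigidity. If $M$ is closed the converse holds too, since $L+t\,\Id$ is invertible for large $t$.

\item[(F2)] If $L\in\A(g)$, then $F_{ab}=L_{ab}-(\tr L)g_{ab}$ is a Killing tensor, as one sees by contracting \eqref{sin} with $v^av^bv^c$. We recover $L$ by $L_{ab}=F_{ab}-\frac{\tr F}{n-1}g_{ab}$. In particular, $D(g)\le\dim\K_2(g)$.

\item[(F3)] A Killing tensor of rank $q$ on a connected manifold is determined by its $q$-jet at one point; see \cite{Wolf} or \cite[\S3]{KM}. So a Killing tensor that vanishes on a set of positive measure is zero, because all its derivatives vanish at a density point of this set. For a metric with constant components, the components of a Killing tensor are polynomials of degree at most $q$ \cite{Thompson}.
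\end{enumerate}

We write $F(x)(v)$ for $F(x)(v,\dots,v)$. The symbol $|\cdot|$ without a subscript denotes the Euclidean norm in coordinates (the operator norm for metrics), or the Lebesgue measure of a set.

\subsection{Subproblem 1.1: Killing tensors in the Riemannian and Lorentz signatures.}\label{killing}

In this section $g_k\to g$ in $C^0$, and $g$ has signature $(\kappa,+,\dots,+)$ with $\kappa=\pm1$. Put $\eta=\operatorname{diag}(\kappa,1,\dots,1)$. We begin with a variant of the logarithmic spiral (cf.\ \cite{John}), which shows what kind of convergence can be expected.

\begin{Ex}\label{spiral}
On the Minkowski plane let $e^{tJ}$ be the group of boosts. Choose smooth functions $\psi_k(s)$, equal to $k$ near $s=0$ and to $0$ for $s\ge1$, with $|s\psi_k'(s)|\le1/k$. The map $f_k(x)=e^{\psi_k(|x|)J}x$ satisfies $df_k=e^{\psi_kJ}(\Id+O(1/k))$. Hence the flat metrics $g_k=f_k^*\eta$ converge uniformly to $\eta$. For a suitable constant null covector $\xi$, the $g_k$-parallel form $f_k^*\xi$ equals $\xi$ outside the unit disc and $e^k\xi$ at the origin.
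\end{Ex}

\subsubsection{Geodesics joining two points.}

Let $U$ be a geodesically convex open set for $g$ (see \cite[Chapter 5]{ONeill}). For $x,y\in U$ let $c_{xy}:[0,1]\to U$ be the geodesic from $x$ to $y$, and put
$$v(x,y)=\dot c_{xy}(0),\qquad w(x,y)=\dot c_{xy}(1).$$
Let $W\subset U\times U$ consist of the pairs with $x\ne y$ if $\kappa=1$, and of the pairs with timelike $c_{xy}$ if $\kappa=-1$. The set $W$ is open and symmetric, and every $W_x=\{y:(x,y)\in W\}$ is nonempty.

We call $(x,y)\in W$ \emph{good} if for all large $k$ there are $g_k$-geodesics $\gamma_k:[0,1]\to M$ from $x$ to $y$ such that
$$\dot\gamma_k(0)\to v(x,y),\qquad \dot\gamma_k(1)\to w(x,y).$$
This relation is symmetric.

\begin{Lemma}\label{chords}
Every point has a convex neighborhood $U$ such that every subsequence of $(g_k)$ has a further subsequence for which almost all pairs in $W$ are good.
\end{Lemma}

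\begin{proof}
Take coordinates centered at the point, with $g(0)=\eta$. Choose $R$ so that the closed ball $\bar B_{2R}$ lies in a convex set $U'$ and $|g-\eta|<\frac1{100}$ on $\bar B_{2R}$. Let $U\subset B_{R/10}$ be a convex neighborhood of $0$. Using a fixed cutoff function, extend $g_k|_{B_R}$ to a metric on $\R^n$ which for large $k$ is within $\frac1{50}$ of $\eta$. We keep the notation $g_k$ for the extension. We write $\ell_k$ and $|\cdot|_k$ for its length and norm, and $\ell$ for the $g$-length.

If $\kappa=1$, the extension is complete; let $\rho_k$ be its distance function. If $\kappa=-1$, its causal vectors satisfy $|\xi|\le2|\xi^1|$, so it is globally hyperbolic. In this case let $\rho_k(x,y)$ be the supremum of the lengths of the causal curves joining $x$ and $y$, or $0$ if there are none. In both cases $\rho_k$ is continuous. If $\rho_k(x,y)>0$, this value is the length of a geodesic $\gamma:[0,1]\to\R^n$ from $x$ to $y$, timelike if $\kappa=-1$; see \cite[Chapters 5 and 14]{ONeill}. We call such geodesics \emph{extremals}. An extremal between points of $U$ has Euclidean length at most $2R/5$. So it stays in $B_{R/2}$ and is a geodesic of the original metric $g_k$.

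\smallskip
\emph{Step 1: $\rho_k(x,y)\to\ell(c_{xy})$ for every $(x,y)\in W$.}
Statements of this kind are familiar (for the Lorentz case see, e.g., \cite{Ketterer,MRS}); we give a direct proof. For large $k$ the curve $c_{xy}$ is a competitor in the definition of $\rho_k(x,y)$, and $\ell_k(c_{xy})\to\ell(c_{xy})$. This gives one inequality.

If $\kappa=1$, the other inequality holds because $c_{xy}$ is $g$-shortest among the curves in $U'$, and $\ell_k\ge(1-o(1))\ell$ for all curves in $B_R$.

Let $\kappa=-1$, and let $y$ be in the future of $x$. Extend $c_{xy}$ backwards to a point $x'\in U'$. Let $I$ be the open set of endpoints of future timelike geodesics in $U'$ starting at $x'$, and let $u:I\to\R$ be the length of these geodesics. By the Gauss lemma, $u$ has a past-directed unit timelike gradient. Moreover, $u(y)-u(x)=\ell(c_{xy})$. The set $Z=\{z\in I\cap\bar B_R:u(z)\ge u(x)\}$ is compact. Hence on $Z$, for large $k$, the $g_k$-gradient of $u$ is past-directed and timelike, with norm $1+o(1)$. The reverse Cauchy--Schwarz inequality gives
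$$du(\xi)\ge(1-o(1))\,|\xi|_k$$
for all future $g_k$-timelike vectors $\xi$ at points of $Z$. Thus $u$ strictly increases along an extremal from $x$ to $y$ as long as the extremal is in $Z$, so the extremal never leaves $Z$. Integrating, we get $\rho_k(x,y)\le(1+o(1))\ell(c_{xy})$.

\smallskip
\emph{Step 2: the final velocities converge in measure along every geodesic.}
Let $c:[0,l]\to U$ be a unit speed $g$-geodesic with $c(0)=x$, timelike if $\kappa=-1$. Put $f_k(s)=\rho_k(x,c(s))$. If $\kappa=1$, this function is Lipschitz. If $\kappa=-1$, it is nondecreasing for large $k$. So it is differentiable almost everywhere, and $\int_0^lf_k'\,ds\le f_k(l)$, with equality if $\kappa=1$.

Let $s\in(0,l)$ be a point of differentiability. Let $\gamma$ be \emph{any} extremal from $x$ to $c(s)$, and let $\xi$ be its $g_k$-unit final velocity. Include $\gamma$ in a smooth family of curves from $x$ to $c(s')$, for $s'$ near $s$. Their length, as a function of $s'$, lies on one side of $f_k$ and equals $f_k$ at $s'=s$. The first variation formula therefore gives
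$$f_k'(s)=\kappa\,g_k(\xi,\dot c(s)).$$
Let $\theta$ be the $g_k$-angle between $\xi$ and $\dot c(s)$, hyperbolic if $\kappa=-1$. Then
$$
e_k(s):=\kappa\bigl(|\dot c(s)|_k-f_k'(s)\bigr)=
\begin{cases}|\dot c(s)|_k\,(1-\cos\theta),&\kappa=1,\\ |\dot c(s)|_k\,(\cosh\theta-1),&\kappa=-1.\end{cases}
$$
Thus $e_k\ge0$, while by Step 1
$$\int_0^le_k\,ds\le\kappa\bigl(\ell_k(c)-f_k(l)\bigr)\to0 .$$
The vectors $\dot c(s)$ form a compact set, on which $g(\dot c,\dot c)=\kappa$. So $|\xi-\dot c(s)|$ is small whenever $e_k(s)$ is small and $k$ is large. Further, $\dot\gamma(1)=f_k(s)\xi$, $w(x,c(s))=s\dot c(s)$, and $f_k(s)\to s$ by Step 1.

For $t>0$, let $E_k(t)$ be the set of $(x,y)\in W$ joined by some extremal with $|\dot\gamma(1)-w(x,y)|\ge t$. We have shown that the measure of $\{s:(x,c(s))\in E_k(t)\}$ tends to zero.

\smallskip
\emph{Step 3.}
Since $\rho_k$ is continuous, the initial vectors of the extremals in the definition of $E_k(t)$ form a locally closed subset of $T\R^n$. Hence $E_k(t)$ is $\sigma$-compact, and so measurable. The set $W$ has finite measure. Describe its points $(x,y)$ by $x$ and the geodesic polar coordinates of $y$ about $x$. Then Step 2, Fubini's theorem and dominated convergence give $|E_k(t)|\to0$.

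Choose a subsequence with $\sum_j|E_{k_j}(1/j)|<\infty$. For almost every $(x,y)\in W$, both $(x,y)$ and $(y,x)$ lie in only finitely many of the sets $E_{k_j}(1/j)$. Extremals from $x$ to $y$ exist for large $k$ by Step 1, and the reverse of an extremal is an extremal. So such a pair is good.
\end{proof}

\subsubsection{Convergence of Killing tensors.}

Theorem \ref{semi}(a) is an immediate consequence of the next statement.

\begin{Prop}\label{ae}
Let $V_k\subseteq\K_q(g_k)$ be subspaces of dimension $m\ge1$. After passing to a subsequence, there are bases $F_k^1,\dots,F_k^m$ of $V_k$ which converge almost everywhere on $M$ to $m$ linearly independent elements of $\K_q(g)$.
\end{Prop}

\begin{proof}
Cover $M$ by countably many sets $U$ from Lemma \ref{chords}. Pass to a diagonal subsequence for which almost all pairs are good in each of them. Let $\Omega$ be the set of points $x$ such that, for each of these $U$ containing $x$, the pair $(x,y)$ is good for almost all $y\in W_x$. By Fubini's theorem, $\Omega$ has full measure.

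Let $N$ be the dimension of the space of homogeneous polynomials of degree $q$ on $\R^n$. As in \cite{KM}, we call $N$ vectors \emph{decisive} if such a polynomial is determined by its values on them. This is an open condition. Every set of vectors of positive measure contains $N$ decisive vectors, because a nonzero polynomial vanishes only on a null set.

For a good pair $(x,y)$ and $F\in\K_q(g_k)$ we have
\begin{equation}\label{cons}
F(x)(\dot\gamma_k(0))=F(y)(\dot\gamma_k(1)).
\end{equation}
Suppose that the pairs $(x,y_1),\dots,(x,y_N)$ are good and the vectors $v(x,y_i)$ are decisive. For large $k$ we can solve the $N$ equations \eqref{cons} for $F(x)$:
\begin{equation}\label{recover}
F(x)=\Phi_k\bigl(F(y_1),\dots,F(y_N)\bigr)\qquad\text{for all }F\in\K_q(g_k).
\end{equation}
The linear maps $\Phi_k$ converge to the map $\Phi$ constructed in the same way from $v(x,y_i)$ and $w(x,y_i)$. Since $y\mapsto v(x,y)$ is a diffeomorphism onto an open set, we can use \eqref{recover} in two ways.
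\begin{enumerate}
\item[(i)] If $x\in\Omega$, the points $y_i$ can be chosen in any given subset of $W_x$ of positive measure.
\item[(ii)] For any $x_0\in U$, choose $z_1,\dots,z_N\in\Omega\cap W_{x_0}$ with decisive $v(x_0,z_i)$. Then there is a neighborhood $B$ of $x_0$ such that \eqref{recover} applies with $y_i=z_i$ to almost every $x\in B$. The limit map $\Phi$ is defined for all $x\in B$ and is smooth in $x$.
\end{enumerate}

We claim that \emph{if a sequence $F_k\in\K_q(g_k)$ converges almost everywhere on a nonempty open set, then it converges at every point of $\Omega$. The same holds for convergence to zero.}

Let $O$ be the open set of points having a neighborhood on which the sequence converges almost everywhere. Suppose $y\in O$ and $(x,y)\in W$. For $x'$ near $x$, the set $W_{x'}$ is a neighborhood of $y$. By (i) the sequence converges at all such $x'\in\Omega$, so $x\in O$. Now let $x$ be in the closure of $O$, and take $y\in W_x$. The neighborhood $W_y$ of $x$ meets $O$, so $y\in O$, and then $x\in O$. As $M$ is connected, $O=M$. One more application of (i) proves the claim. The argument for convergence to zero is identical.

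Fix $x_0$, $z_i$ and $B$ as in (ii), and consider the evaluation maps
$$V_k\to\bigoplus_{i=1}^NS^qT^*_{z_i}M.$$
They are injective for large $k$. Otherwise there are nonzero $F_k$ in their kernels along a subsequence. By \eqref{recover}, for almost every $x\in B$ we have $F_k(x)=0$ for all large $k$ in this subsequence. So some $F_k$ vanishes on a set of positive measure, contrary to (F3).

Choose bases $F_k^j$ of $V_k$ whose evaluations are orthonormal for a fixed scalar product, and pass to a subsequence along which the evaluations converge. By (ii) and the claim, $F_k^j$ converges on $\Omega$ to some $F^j$. No nontrivial linear combination of the $F^j$ vanishes almost everywhere: by the claim it would then vanish at the points $z_i\in\Omega$.

It remains to identify a limit $F=F^j$. Applying (ii) at an arbitrary point of $M$, we find that near this point $F(x)=\Phi(F(z_1),\dots,F(z_N))$ for almost all $x$. Hence, after a change on a null set, $F$ is smooth. In the limit \eqref{cons} gives
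$$F(x)(v(x,y))=F(y)(w(x,y))$$
for almost all $(x,y)\in W$, and by continuity for all of them. Thus $F(\dot c,\dots,\dot c)$ is constant along the geodesics $c$ in $U$ (along the timelike ones if $\kappa=-1$). At each point, the polynomial $v\mapsto(\nabla_vF)(v,\dots,v)$ therefore vanishes on a nonempty open set. So it vanishes identically, and $F\in\K_q(g)$.
\end{proof}

\subsection{Subproblem 1.2: the degree of mobility of closed Riemannian manifolds.}

For $n\ge3$, equation \eqref{sin} is stronger than the Killing equation for the tensor in (F2). To pass to the limit in it, we first improve the convergence in Proposition \ref{ae}. We then rewrite \eqref{sin} in a form that contains no Christoffel symbols.

\subsubsection{Convergence in $L^p$.}

\begin{Lemma}\label{Lp}
The convergence in Proposition \ref{ae} also holds in $L^p_{\rm loc}$ for every $p<\infty$.
\end{Lemma}

\begin{proof}
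We use the stopping time argument of John and Nirenberg \cite{JN}, in its version with medians \cite{Stromberg}. Given a tensor field $F$ on an open coordinate cube $Q$, let $\mu(Q)$ be the least number such that $|F|\le\mu(Q)$ on at least half of $Q$.

The Killing tensors $F_0$ of rank $q$ of $\eta$ form a finite-dimensional space of polynomial fields. So there is $C=C(n,q)\ge2$ such that each of them satisfies $|F_0|\ge\frac2C\sup_Q|F_0|$ on at least $\frac34$ of the unit cube $Q$.

We claim that for every $\tau>0$ there is $\varepsilon>0$ with the following property. If a metric $g'$ satisfies $|g'-\eta|<\varepsilon$ on a cube $Q$ and $F\in\K_q(g'|_Q)$, then
\begin{equation}\label{median}
\bigl|\{x\in Q:|F(x)|>C\mu(Q)\}\bigr|\le\tau|Q|.
\end{equation}
By translation and dilation we may take $Q$ to be the unit cube. If the claim fails, there are metrics converging uniformly to $\eta$ on $Q$, with Killing tensors $F_k\neq0$ that violate \eqref{median}. By Proposition \ref{ae}, after multiplying by constants and passing to a subsequence, $F_k$ converges almost everywhere to a Killing tensor $F_0$ of $\eta$ with $\sup_Q|F_0|=1$. The medians of $F_k$ then satisfy $\liminf C\mu(Q)\ge2$, whereas $|\{|F_k|>\frac32\}|\to0$. This is a contradiction.

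Take $\tau<2^{-n-1}$ with $2\tau C^{2p}<1$, and let $g'$, $Q$, $F$ be as in the claim. Inequality \eqref{median} applies to all subcubes of $Q$. It shows that $\mu$ grows at most by the factor $C$ when we pass from a cube to one of its $2^n$ dyadic children.

Consider the maximal dyadic subcubes $Q'\subset Q$ with $\mu(Q')>C\mu(Q)$. By maximality, $\mu(Q')\le C^2\mu(Q)$. On at least half of each $Q'$ we have $|F|>C\mu(Q)$, so their total measure is at most $2\tau|Q|$. Almost everywhere outside them $|F|\le C\mu(Q)$, by the continuity of $F$. Repeating the construction inside each $Q'$, we obtain by induction
$$\bigl|\{x\in Q:|F(x)|>C^{2j+1}\mu(Q)\}\bigr|\le(2\tau)^{j+1}|Q|,\qquad j\ge0.$$
Hence $\int_Q|F|^p\le C'\mu(Q)^p|Q|$, with $C'$ independent of $g'$ and $F$.

Now take coordinates at a point of $M$ in which $g=\eta$ at this point, and a small cube $Q$ around it on which $|g_k-\eta|<\varepsilon$ for large $k$. The medians of $F_k^j$ on $Q$ are bounded, since $F_k^j$ converges almost everywhere to a bounded field. So $F_k^j$ is locally bounded in $L^p$ for every $p<\infty$. Together with convergence almost everywhere, this proves the lemma.
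\end{proof}

\subsubsection{A weak form of Sinjukov's equation.}

Let $(M,g)$ be a closed Riemannian manifold, and let $\Delta=d\delta+\delta d$ be the Hodge Laplacian. For a smooth selfadjoint $L$ and smooth $1$-forms $\alpha,\beta$ put
$$
\mathcal B_g(L;\alpha,\beta)=\int_M\Bigl(\langle\Delta\alpha,L\beta\rangle-\langle L\alpha,\Delta\beta\rangle
-(\tr L)\bigl(\langle d\delta\alpha,\beta\rangle-\langle\alpha,d\delta\beta\rangle\bigr)\Bigr)\,\vol_g .
$$
The next lemma is in the spirit of \cite{MT}, where $L$ is used to construct operators on functions that commute with the Laplacian.

\begin{Lemma}\label{weak}
$L\in\A(g)$ if and only if $\mathcal B_g(L;\alpha,\beta)=0$ for all $\alpha,\beta$.
\end{Lemma}

\begin{proof}
Put $\lambda=\frac12d\tr L$, $\Lambda_{cab}=\lambda_ag_{bc}+\lambda_bg_{ac}$ and $X_{cab}=\beta_b\nabla_c\alpha_a-\alpha_a\nabla_c\beta_b$. We identify $1$-forms with vector fields. The Weitzenb\"ock formula $\Delta=\nabla^*\nabla+\Ric$ gives
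$$\int\langle\Delta\alpha,L\beta\rangle-\langle L\alpha,\Delta\beta\rangle=\int X_{cab}\nabla^cL^{ab}+\langle[L,\Ric]\alpha,\beta\rangle .$$
Since $\nabla\lambda$ is symmetric,
$$X_{cab}\Lambda^{cab}=\beta(\lambda(\alpha))-\alpha(\lambda(\beta))+\lambda(\beta)\dv\alpha-\lambda(\alpha)\dv\beta .$$
Integrating by parts twice, we obtain
$$\int X_{cab}\Lambda^{cab}=2\int\bigl(\lambda(\beta)\dv\alpha-\lambda(\alpha)\dv\beta\bigr)
=\int(\tr L)\bigl(\langle d\delta\alpha,\beta\rangle-\langle\alpha,d\delta\beta\rangle\bigr).$$
Therefore, with $T=\nabla L-\Lambda$,
$$\mathcal B_g(L;\alpha,\beta)=\int X_{cab}T^{cab}+\langle[L,\Ric]\alpha,\beta\rangle .$$
Suppose this vanishes for all $\alpha,\beta$. Removing the derivative from $\beta$, we see that a first order operator with principal part $\alpha\mapsto2T^{cab}\nabla_c\alpha_a$ is zero. Hence $T=0$, which is \eqref{sin}.

Conversely, let $T=0$. Then
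$$\nabla^b\nabla_aL_{bc}-\nabla_a\nabla^bL_{bc}=(\dv\lambda)g_{ac}-n\nabla_a\lambda_c$$
is symmetric in $a,c$. By the Ricci identity, the left side is the sum of $\Ric_a{}^bL_{bc}$ and, up to sign, the symmetric tensor $R_{baec}L^{be}$. So $[L,\Ric]=0$, and $\mathcal B_g(L;\cdot,\cdot)=0$.
\end{proof}

Now let $g_k\to g$ in $C^0$, and mark the objects of $g_k$ by the subscript $k$. The $L^2$-norms of these metrics are uniformly equivalent for large $k$.

\begin{Lemma}\label{test}
For every smooth $1$-form $\alpha$ there are smooth $1$-forms $\alpha_k$ such that
$$\alpha_k\to\alpha\ \text{ in }L^2,\qquad d\delta_k\alpha_k=d\delta\alpha,\qquad \delta_kd\alpha_k\to\delta d\alpha\ \text{ uniformly}.$$
\end{Lemma}

\begin{proof}
Define bundle maps $A_k$ on forms of every degree by $\langle A_k\psi,\cdot\rangle_k\,\vol_k=\langle\psi,\cdot\rangle\,\vol_g$. Then $A_k\to\Id$ uniformly, and $\delta_kA_k=A_k\delta$, because $d$ does not depend on the metric.

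Let $\omega_k$ be the exact part of $A_kd\alpha$ in the Hodge decomposition for $g_k$. Then $\delta_k\omega_k=A_k\delta d\alpha$. Since $d\alpha$ is exact,
$$\|\omega_k-d\alpha\|_k\le\|A_kd\alpha-d\alpha\|_k\to0 .$$
Write $\omega_k-d\alpha=d\sigma_k$, where $\sigma_k$ is coexact for the fixed metric $g$. Then $\|\sigma_k\|\le C\|d\sigma_k\|\to0$.

Let $b_k$ be the $g_k$-mean value of $\delta\alpha$. Let $h_k$ be the function of zero $g_k$-mean such that
$$\delta_kdh_k=\delta\alpha-b_k-\delta_k(\alpha+\sigma_k)=(\delta\alpha-A_k\delta\alpha)-b_k+\delta_k(A_k\alpha-\alpha-\sigma_k).$$
Pairing this equation with $h_k$ gives $\|dh_k\|_k^2\le o(1)\bigl(\|h_k\|_k+\|dh_k\|_k\bigr)$. The Poincar\'e inequality holds uniformly in $k$, so $dh_k\to0$ in $L^2$. The forms $\alpha_k=\alpha+\sigma_k+dh_k$ satisfy $d\alpha_k=\omega_k$ and $\delta_k\alpha_k=\delta\alpha-b_k$, and so have the required properties.
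\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}(b)]
Suppose $D(g_k)\ge m$ along a subsequence. Apply Proposition \ref{ae} and Lemma \ref{Lp} to the images under (F2) of $m$-dimensional subspaces of $\A(g_k)$, and invert (F2). We obtain $L_k^1,\dots,L_k^m\in\A(g_k)$ that converge in $L^2$ to linearly independent smooth $g$-selfadjoint fields $L^1,\dots,L^m$.

Given $\alpha,\beta$, take $\alpha_k,\beta_k$ from Lemma \ref{test}. By Lemma \ref{weak}, $\mathcal B_{g_k}(L_k^j;\alpha_k,\beta_k)=0$. Each term of the integrand is a product of two factors converging in $L^2$ (namely $L_k^j$ and one of $\alpha_k,\beta_k$) and of uniformly convergent factors. Hence $\mathcal B_g(L^j;\alpha,\beta)=0$. By Lemma \ref{weak} again, $L^j\in\A(g)$, so $D(g)\ge m$.
\end{proof}

\subsection{Both subproblems in arbitrary signature.}

In the other signatures geodesics are neither shortest nor longest, and the proof of Lemma \ref{chords} does not apply. We work with the equations directly. We may assume $\frac12<r<1$, and we denote the H\"older seminorm by $[\,\cdot\,]_r$.

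Equation \eqref{sin}, written for $L^{ab}$, is equivalent to
$$\nabla_cL^{ab}-\tfrac1{n+1}\bigl(\delta_c^a\nabla_eL^{eb}+\delta_c^b\nabla_eL^{ea}\bigr)=0 .$$
In coordinates, both this equation and the Killing equation $\nabla_{(a_0}F_{a_1\dots a_q)}=0$ have the form
\begin{equation}\label{system}
P(\partial F)=S(g)(\partial g,F).
\end{equation}
Here $P$ is a constant linear map that does not depend on $g$, and $S(g)$ is a bilinear map depending smoothly on the matrix $g$.

The operator $F\mapsto P(\partial F)$ has injective symbol. For the Killing equation this holds because a product of nonzero polynomials is nonzero. For the other equation, suppose $\xi_cL^{ab}=\nu^a\delta^b_c+\nu^b\delta^a_c$ with $\xi\ne0$. Contracting with a nonzero vector in $\ker\xi$ gives $\nu=0$, and so $L=0$.

By elliptic regularity, continuous weak solutions of \eqref{system} are therefore smooth. By (F2) and (F3), on a connected open set a solution that vanishes on an open subset is zero, and the solutions of $P(\partial F)=0$ are polynomials.

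We use the inequality of Young \cite{Young}, applied on the lines parallel to a coordinate axis. For $r>\frac12$, a ball $B$, a smooth $f$, and $u\in C^r$ with compact support in $B$, it gives
\begin{equation}\label{young}
\Bigl|\int_Bu\,\partial_af\,dx\Bigr|\le C(B,r)\,\|u\|_{C^r(B)}\,[f]_{r,B}.
\end{equation}

\begin{Lemma}\label{schauder}
Let $B$ be a closed coordinate ball, and let $g_k\to g$ in $C^r(B)$. There is $C$ such that, for large $k$, every smooth solution $F$ of \eqref{system} for $g_k$ on $B$ satisfies $[F]_{r,B}\le C\sup_B|F|$.
\end{Lemma}

\begin{proof}
We use the scaling method of Simon \cite{Simon}. If the lemma fails, then along a subsequence there are solutions with $[F_k]_r=1$ and $\sup_B|F_k|\to0$. Choose $x_k,y_k\in B$ with $t_k=|x_k-y_k|>0$ and $|F_k(x_k)-F_k(y_k)|\ge\frac12t_k^r$. Then $t_k\to0$. On $B_k=(B-x_k)/t_k$ put
$$\tilde g_k(z)=g_k(x_k+t_kz),\qquad\tilde F_k(z)=F_k(x_k+t_kz),\qquad G_k=t_k^{-r}\bigl(\tilde F_k-\tilde F_k(0)\bigr).$$
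Extend $G_k$ to $\R^n$ by composing it with the nearest point projection onto $B_k$. Then $[G_k]_r=1$ and $G_k(0)=0$.

Along a subsequence, $B_k$ converges to a set $H\ni0$ which is $\R^n$ or a closed half-space. We may also assume that $G_k\to G$ locally uniformly and that $(y_k-x_k)/t_k\to z_0\in H$. We have $|G(z)|\le|z|^r$ and $|G(z_0)|\ge\frac12$.

On $B_k$,
$$P(\partial G_k)=S(\tilde g_k)\bigl(\partial(t_k^{-r}\tilde g_k),\tilde F_k\bigr).$$
Here $[t_k^{-r}\tilde g_k]_r$ and $\|S(\tilde g_k)\|_{C^r}$ are bounded, and $\|\tilde F_k\|_{C^r}\le\sup_B|F_k|+t_k^r\to0$. By \eqref{young}, the right side tends to zero as a distribution in the interior of $H$. So $P(\partial G)=0$ there, and $G$ is a polynomial on $H$. The bound $|G(z)|\le|z|^r$ with $r<1$ forces $G=0$ on $H$. This contradicts $|G(z_0)|\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}(c)]
Fix one of the two equations and $r'\in(\frac12,r)$. Let $F_k$ be solutions for $g_k$ on $M$, bounded on a closed coordinate ball $B$. By Lemma \ref{schauder}, a subsequence converges in $C^{r'}(B)$. Inequality \eqref{young} with exponent $r'$ lets us pass to the limit in \eqref{system}. So the limit is a solution for $g$ in the interior of $B$.

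Next, $F_k$ is bounded on every closed coordinate ball $B'$ whose interior meets that of $B$. Otherwise a subsequence of $F_k/\sup_{B'}|F_k|$ would converge uniformly on $B'$ to a nonzero solution vanishing on $B\cap B'$, which is impossible. As $M$ is connected, $F_k$ is locally bounded on $M$. Hence a diagonal subsequence converges locally uniformly to a solution on $M$.

Suppose now that the spaces of solutions for $g_k$ have dimension at least $m$. Restriction to $B$ is injective on them, so we can choose solutions $F_k^1,\dots,F_k^m$ orthonormal in $L^2(B)$. They are bounded on $B$: otherwise a subsequence of $F_k^j/\sup_B|F_k^j|$ would have a nonzero continuous limit with zero $L^2$-norm. Along a subsequence they therefore converge to $m$ solutions for $g$ on $M$. These are orthonormal in $L^2(B)$, and so independent.
\end{proof}

\section{Problem \ref{P2}: In which topology is almost every metric geodesically rigid?}

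We need the following consequence of the theorem on jets in \cite[\S1]{KM}.

\medskip
\noindent{\it For every $n\ge2$ there is an integer $N_0$ with the following property. Let $g$ be a metric of any signature on a disc in $\R^n$, and let $x$ be a point of the disc. Arbitrarily close to the $N_0$-jet of $g$ at $x$, there is an $N_0$-jet such that every metric $\hat g$ on the disc with this jet at $x$ satisfies $\K_2(\hat g)=\R\hat g$.}

\begin{proof}[Proof of Theorem \ref{main}]
Take an open coordinate ball $B_0$ with center $x$ and closure in $U$. Fix a cutoff function $\chi$, supported in $B_0$ and equal to $1$ near $x$. By the statement above, there is a symmetric tensor $h$, whose components are polynomials of degree at most $N_0$ with arbitrarily small coefficients, such that $\hat g=g+\chi h$ satisfies $\dim\K_2(\hat g|_{B_0})=1$. The metric $\hat g$ is as close to $g$ in the $C^\infty$-topology as we wish.

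Let $B_1\subset B_2\subset\cdots$ be closed concentric balls exhausting $B_0$. Suppose that for every $k$ there is a nonrigid metric $g_k$ on $M$ with $\|g_k-\hat g\|_{C^0(B_k)}<1/k$. By (F1), (F2) and (F3),
$$\dim\K_2(g_k|_{B_0})\ge\dim\K_2(g_k)\ge D(g_k)\ge2 .$$
But $g_k\to\hat g$ in $C^0$ on the manifold $B_0$, which contradicts Theorem \ref{semi}(a). So the theorem holds with $B=B_k$ and $\varepsilon=1/k$ for some $k$. In the other signatures we argue in the same way with the $C^r$-norm and Theorem \ref{semi}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
On a closed manifold, rigidity is equivalent to $D(g)=1$ by (F1). This condition is open by Theorem \ref{semi}(b) and (c), respectively. Density follows from Theorem \ref{main}.
\end{proof}

\begin{Rem}
The theorem on jets in \cite{KM} holds for Killing tensors of every rank. So the proof of Theorem \ref{main} also improves the main theorem of \cite{KM}. For each $q$, the Riemannian or Lorentz metrics whose only Killing tensors of rank $q$ are the trivial ones (zero for odd $q$, and constant multiples of the symmetric power $g^{q/2}$ for even $q$) form a $C^0$-open and $C^\infty$-dense set.
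\end{Rem}

\end{document}
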